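# A short proof of global existence for hyperbolic liquid crystal elastomers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Huang and Jiang proved that the inviscid equations of liquid crystal elastomers in $\mathbb R^3$ have global solutions for small data. We give a short, self-contained proof of a slightly stronger theorem. The only energy we use is the plain $L^2$ norm for a symmetric first-order system. Decay comes from the $L^6$ Sobolev inequality applied to a few explicit fields, and one bilinear lemma covers all the nonlinear terms.

## 1. Introduction

### The problem

The unknowns are a velocity $u$, a pressure $p$, a deformation gradient $F$ with columns $F_j$, and a director $d$ with components $d_\alpha$. Repeated indices are summed from 1 to 3. With $D_t=\partial_t+u\cdot\nabla$, the equations on $[0,\infty)\times\mathbb R^3$ are

$$
\begin{aligned}
D_tu+\nabla p&=\nabla\cdot(FF^T)-\partial_j(\partial_jd_\alpha\nabla d_\alpha),\\
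D_tF_j&=F_j\cdot\nabla u,\\
D_t^2d-\Delta d&=(|\nabla d|^2-|D_td|^2)\,d,
\end{aligned}\tag{1}
$$

with the constraints

$$
\operatorname{div}u=0,\qquad \operatorname{div}F_j=0,\qquad F_i\cdot\nabla F_j=F_j\cdot\nabla F_i,\qquad |d|=1.\tag{2}
$$

Data $(u,F,d,\partial_td)|_{t=0}=(u_0,F_0,d_0,\dot d_0)$ are *admissible* if they satisfy (2) and the condition $d_0\cdot\dot d_0=0$, which $|d|=1$ forces.

Let $\Omega=x\times\nabla$, $S=t\partial_t+x\cdot\nabla$, and

$$
Z=(\partial_t,\nabla,\Omega,S),\qquad \Lambda=(\nabla,\Omega,x\cdot\nabla).
$$

In $Z^a$ and $\Lambda^a$, rotations act on vectors and tensors as Lie derivatives, that is, as $\Omega$ plus a constant matrix. The $d_\alpha$ count as scalars. Put

$$
\|f\|_k^2=\sum_{|a|\le k}\|Z^af\|_{L^2}^2,\qquad \|f\|_{\mathcal H^k}^2=\sum_{|a|\le k}\|\Lambda^af\|_{L^2}^2.
$$

We measure the data and the solution by

$$
I_k=\|(u_0,F_0-I,\dot d_0,\nabla d_0)\|_{\mathcal H^k},\qquad
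E_k=\frac12\sum_{|a|\le k}\big\|\big(Z^au,\,Z^a(F-I),\,D_tZ^ad,\,\nabla Z^ad\big)\big\|_{L^2}^2.
$$

Dropping the constant matrices, or replacing $S$ by $S-1$, gives equivalent norms. So these quantities are equivalent to those of [HHJ].

### Known results

For constant $d$, system (1) is incompressible neo-Hookean elastodynamics. There, global existence for small data is due to Ebin [E] and Sideris–Thomases [ST2], and Lei–Wang [LW] also bounded the top-order energy uniformly in time.

For the coupled system, the only result and proof I know are those of Hao, Huang and Jiang [HHJ, Theorem 1.2]. Given $N\ge9$, $0<\delta\le1/8$ and $M>0$, they find $\epsilon>0$ such that admissible data with $I_N\le M$ and $I_{N-2}\le\epsilon$ have a unique global solution, with

$$
E_N^{1/2}\lesssim(1+t)^\delta,\qquad E_{N-2}^{1/2}\lesssim\epsilon .
$$

Their implicit constants depend on $M$, and their $\epsilon$ is exponentially small in $M$.

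### The result

**Theorem.** *Let $N\ge8$. There are $c,C>0$, depending only on $N$, with the following property. Let $0<\epsilon\le M$ and $\epsilon M\le c$. For admissible data with $I_{N-2}\le\epsilon$ and $I_N\le M$, the system (1)–(2) has a unique global solution with $E_N$ locally bounded. For all $t\ge0$,*

$$
E_{N-2}^{1/2}\le C\epsilon,\qquad E_{N-1}^{1/2}\le C\sqrt{\epsilon M},\qquad E_N^{1/2}\le CM(1+t)^{C\epsilon}.
$$

Taking $\epsilon\le\min(M,c/M,\delta/C)$ gives the theorem of [HHJ] in full.

### What is new

The main contribution is the proof, which differs from that of [HHJ] in three ways.

1. **No modified energies.** In [HHJ], vector fields are commuted with the second-order director equation. This loses a derivative, which is recovered through two corrected energies and cancellations between separate estimates. In the unknowns $(u,F-I,D_td,\nabla d)$ the system is symmetric hyperbolic, so nothing is lost.
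2. **No weighted energy.** In [HHJ], decay rests on a second, weighted energy, whose control takes their Section 5 and lemmas from [KS] and [LW]. We replace this by a short div–curl computation (Lemma 3).
3. **No angle variables, and no interior and exterior cases.** The same computation controls $|\nabla d|^2-|D_td|^2$, so $d$ need not be written in angles. Every other term in the energy identity contains the scalar product of a divergence-free field with a curl-free field. Lemma 5 treats both kinds of term on all of $\mathbb R^3$ at once.

Several ideas are borrowed. The vector field method is Klainerman's [K]. The two-level bootstrap and weighted Sobolev inequalities like Lemma 1(b) appear in Sideris [S]. Lemma 3 is an $L^6$ counterpart of estimates of Klainerman–Sideris [KS] and Sideris–Thomases [ST1], and the combination $\Phi+\omega\phi$ in it is the "good unknown" of [LSZ]. The gain for the radial part of a divergence-free field is used in [Ke, LW, HHJ], and Lemma 1(c) adapts the argument of [LW]. The first-order unknowns appear in the appendix of [HHJ], where they serve only for local existence.

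We use no result from these papers. Local existence is proved in our appendix.

### Conventions

Implicit constants depend only on $N$. Lebesgue norms are always written $\|\cdot\|_{L^p}$. We set

$$
r=|x|,\quad \omega=x/r,\quad \tau=1+t,\quad \sigma=\max(\tau-r,0),\quad m=N-2,\quad \ell=N-4 .
$$

Thus $\tau\le\sigma+r$. Since $N\ge8$,

$$
\text{if } i+j\le N+1,\text{ then }\min(i,j)\le\ell.\tag{3}
$$

With $\partial=(\partial_t,\nabla)$, the commutators $[Z,Z]$, $[Z,\partial]$ and $[Z,\nabla]$ are constant linear combinations of $Z$, $\partial$ and $\nabla$, respectively. We use this without comment.

## 2. A symmetric first-order system

Put

$$
H=F-I,\quad v=D_td,\quad G_\alpha=\nabla d_\alpha,\quad U=(u,H,v,G),\quad q=|G|^2-|v|^2 .
$$

We have $\nabla\cdot(FF^T)=F_j\cdot\nabla F_j$ and $\partial_j(\partial_jd_\alpha\nabla d_\alpha)=G_\alpha\operatorname{div}G_\alpha+\frac12\nabla|G|^2$. So (1), together with the gradient of the relation $v=D_td$, becomes

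$$
\begin{aligned}
D_tu+\nabla\big(p+\tfrac12|G|^2\big)&=\partial_jH_j+H_j\cdot\nabla H_j-G_\alpha\operatorname{div}G_\alpha,\\
D_tH_j&=\partial_ju+H_j\cdot\nabla u,\\
D_tv_\alpha&=\operatorname{div}G_\alpha+q\,d_\alpha,\\
D_tG_{\alpha j}&=\partial_jv_\alpha-G_\alpha\cdot\partial_ju .
\end{aligned}
$$

Let $\mathbb P$ be the Leray projection on the $u$ component and the identity on the others. The system then reads

$$
\partial_tU=\mathbb P\big(LU+B(U,U)+K\big),\tag{4}
$$

where $K=(0,0,qd,0)$ and

$$
\begin{aligned}
LU&=(\partial_jH_j,\ \partial_ju,\ \operatorname{div}G_\alpha,\ \partial_jv_\alpha),\\
B(U,U')&=-u\cdot\nabla U'+\big(H_j\cdot\nabla H_j'-G_\alpha\operatorname{div}G_\alpha',\ \ H_j\cdot\nabla u',\ \ 0,\ \ -G_\alpha\cdot\partial_ju'\big).
\end{aligned}
$$

By inspection, $LU'+B(U,U')=A^j(U)\partial_jU'$ with *symmetric* matrices $A^j(U)$. Since $u$ and $H_j$ are divergence-free, integration by parts gives

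$$
\langle U',LU'+B(U,U')\rangle_{L^2}=-\int G_\alpha\cdot\partial_j(u'G'_{\alpha j})=\int(u'\cdot\partial_jG_\alpha)\,G'_{\alpha j}.\tag{5}
$$

The third constraint in (2) says that the rows of $H$ are curl-free up to quadratic terms:

$$
\partial_iH_j-\partial_jH_i=H_j\cdot\nabla H_i-H_i\cdot\nabla H_j.\tag{6}
$$

Write $U^a=Z^aU=(u^a,H^a,v^a,G^a)$, and let $\hat Z^a$ be $Z^a$ with $S$ replaced by $S+1$. All the operators above are covariant under translations and rotations. Moreover $\mathbb P$ commutes with dilations, and $(S+1)\partial=\partial S$. Hence

$$
\operatorname{div}u^a=\operatorname{div}H^a_j=0,\qquad \operatorname{curl}G^a_\alpha=0,\tag{7}
$$

and, since $\mathbb PLU=LU$,

$$
\partial_tU^a-LU^a=\mathbb P\Big(\sum_{b+c=a}\binom ab B(U^b,U^c)+\hat Z^aK\Big).\tag{8}
$$

In Sections 3–5 we consider a solution with $U^a\in C_tL^2$ for $|a|\le N$, as supplied by the appendix. We write $w_k=\sum_{|a|\le k}|U^a|$.

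## 3. Sobolev and product inequalities

**Lemma 1.**

(a) *If $f/(1+r)\in L^2$, then $\|f\|_{L^6}\lesssim\|\nabla f\|_{L^2}$. If $f$ is a vector field, then also $\|f\|_{L^6}\lesssim\|\operatorname{div}f\|_{L^2}+\|\operatorname{curl}f\|_{L^2}$.*

(b) *$\|(1+r)^{2/3}f\|_{L^6}\lesssim\|f\|_1$ and $\|(1+r)f\|_{L^\infty}\lesssim\|f\|_2$.*

(c) *If $\operatorname{div}X=0$ and $\operatorname{curl}Y=0$, then $\|x\cdot X\|_{L^6}\lesssim\|X\|_1$ and $\|x\times Y\|_{L^6}\lesssim\|Y\|_1$.*

*Proof.* (a) For compactly supported $f$, this is Sobolev's inequality together with $\|\nabla f\|_{L^2}^2=\|\operatorname{div}f\|_{L^2}^2+\|\operatorname{curl}f\|_{L^2}^2$. In general, apply it to $\chi(x/R)f$, where $\chi\in C_c^\infty$ equals 1 on the unit ball. The error is $O(\|f/(1+r)\|_{L^2(r\ge R)})$, which tends to 0.

(b) For $r\le1$ these are the usual embeddings $W^{1,2}\subset L^6$ and $W^{2,2}\subset L^\infty$. For $r\ge1$, apply the same embeddings to $rf$ on the cylinder $(1,\infty)\times\mathbb S^2$, with measure $dr\,d\omega$ and derivatives $\partial_r,\Omega$.

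(c) Apply (a), using

$$
\partial_i(x\cdot X)=X_i+(x_j\partial_i-x_i\partial_j)X_j,\qquad \partial_i(x\times Y)=e_i\times Y+\Omega Y_i.\qquad\square
$$

**Lemma 2.** *For $k\le N$, we have $\|fd\|_k\lesssim(1+\|\nabla d\|_m)\|f\|_k+\|\nabla d\|_k\|f\|_3$.*

*Proof.* For $0<|b|\le N$, the function $Z^bd$ is a combination of the $Z^c\partial d\in L^2$, $|c|<|b|$, with coefficients affine in $(t,x)$. So Lemma 1(a) gives $\|Z^bd\|_{L^6}\lesssim\|\nabla d\|_{|b|}$. Since $W^{1,6}\subset L^\infty$ and $|d|=1$, we also get $\|Z^bd\|_{L^\infty}\lesssim1+\|\nabla d\|_m$ for $|b|<m$.

Now consider $Z^bd\,Z^cf$ with $|b|+|c|\le k$. If $|b|<m$, estimate it in $L^\infty\times L^2$. Otherwise $|c|\le2$, and we estimate it in $L^6\times L^3$, using $W^{1,2}\subset L^3$. $\square$

Leibniz's rule, (3) and Lemma 2 show that if $\|U\|_m\le1$ and $1\le k\le N$, then

$$
\|B(U,U)\|_{k-1}+\|q\|_k+\|K\|_k\lesssim\|w_\ell\|_{L^\infty}\|U\|_k.\tag{9}
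$$

## 4. Decay

**Lemma 3.** *For a scalar function $\phi$ and a vector field $\Phi$, put*

$$
\rho=\tau|\partial_t\phi-\operatorname{div}\Phi|+\tau|\partial_t\Phi-\nabla\phi|+(\tau+r)|\operatorname{curl}\Phi| .
$$

*At each fixed time,*

$$
\|\sigma\phi\|_{L^6}+\|\sigma\Phi\|_{L^6}+\tau\|\Phi+\omega\phi\|_{L^6}\lesssim\|(\phi,\Phi)\|_1+\|\rho\|_{L^2}.
$$

*Proof.* Let

$$
V=\tau\Phi+x\phi,\qquad h=\tau\phi+x\cdot\Phi,\qquad S'=S+\partial_t=\tau\partial_t+x\cdot\nabla .
$$

Direct differentiation gives

$$
\begin{aligned}
\operatorname{div}V&=(S'+3)\phi-\tau(\partial_t\phi-\operatorname{div}\Phi),\\
\operatorname{curl}V&=-\Omega\phi+\tau\operatorname{curl}\Phi,\\
\nabla h&=(S'+1)\Phi-\tau(\partial_t\Phi-\nabla\phi)+x\times\operatorname{curl}\Phi .
\end{aligned}
$$

By Lemma 1(a), $\|V\|_{L^6}+\|h\|_{L^6}\lesssim\|(\phi,\Phi)\|_1+\|\rho\|_{L^2}$. The identities

$$
(\tau^2-r^2)\phi=\tau h-x\cdot V,\qquad \tau(\Phi+\omega\phi)=V+(\tau-r)\omega\phi
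$$

show that $|\tau-r||\phi|+\tau|\Phi+\omega\phi|\lesssim|V|+|h|$. Finally, $\sigma|\Phi|\le\tau|\Phi+\omega\phi|+\sigma|\phi|$. $\square$

If $(\phi,\Phi)=(\partial_t\psi,\nabla\psi)$, then $V$ consists of the Lorentz boosts of $\psi$. Boosts are not symmetries of (1), but the divergence and curl of $V$ involve only scaling and rotations.

**Proposition 4.** *There is $c_0\in(0,1]$, depending only on $N$, such that the following holds at any time when $\|U\|_m\le c_0$. For $|a|\le N-1$,*

$$
\|w_\ell\|_{L^\infty}\lesssim\tau^{-1}\|U\|_m,\tag{10}
$$

$$
\|\sigma U^a\|_{L^6}+\tau\|G_\alpha^a+\omega v_\alpha^a\|_{L^6}\lesssim\|U\|_{|a|+1},\tag{11}
$$

$$
\|U^a\|_{L^3}\lesssim\tau^{-1/3}\|U\|_{|a|+1}.\tag{12}
$$

*Proof.* Let $\kappa=\|(\tau+r)w_\ell\|_{L^\infty}$, which is finite by Lemma 1(b). Apply Lemma 3 to the six pairs

$$
(\phi,\Phi)=(u^a_i,\ i\text{th row of }H^a)\qquad\text{and}\qquad(\phi,\Phi)=(v^a_\alpha,G^a_\alpha).
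$$

For these pairs, $\partial_t\phi-\operatorname{div}\Phi$ and $\partial_t\Phi-\nabla\phi$ are components of $\partial_tU^a-LU^a$. By (8) and (9), their $L^2$ norms are $O(\tau^{-1}\kappa\|U\|_{|a|+1})$. Also $|\operatorname{curl}\Phi|\lesssim w_\ell w_{|a|+1}$, by (7) and by $\hat Z^a$ applied to (6). Hence $\|\rho\|_{L^2}\lesssim\kappa\|U\|_{|a|+1}$. So (11) holds with an extra factor $1+\kappa$ on the right.

Now use $\tau+r\le\sigma+2r$, the embedding $W^{1,6}\subset L^\infty$, the bound $|\nabla\sigma|\le1$, and Lemma 1(b):

$$
\kappa\lesssim\|\sigma w_{\ell+1}\|_{L^6}+\|w_\ell\|_{L^6}+\|rw_\ell\|_{L^\infty}\lesssim(1+\kappa)\|U\|_m .
$$

For small $c_0$ this gives $\kappa\lesssim\|U\|_m$, which proves (10) and (11).

Since $\tau^{2/3}\lesssim\sigma+(1+r)^{2/3}$, (11) and Lemma 1(b) give $\|U^a\|_{L^6}\lesssim\tau^{-2/3}\|U\|_{|a|+1}$. Then (12) follows from $\|f\|_{L^3}^2\le\|f\|_{L^2}\|f\|_{L^6}$. $\square$

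## 5. The energy inequalities

Throughout this section $\|U\|_m\le c_0$. A *field of order $i$* is a constant-coefficient linear expression in the components of the $U^a$ with $|a|\le i$. A *null product* is either

- $X\cdot Y$, where $X,Y$ are such fields with $\operatorname{div}X=0$ and $\operatorname{curl}Y=0$; or
- $G_\alpha^b\cdot G_\alpha^c-v_\alpha^bv_\alpha^c$, whose two factors are $(v^b,G^b)$ and $(v^c,G^c)$.

**Lemma 5.** *Let $Q$ be a null product whose factors have orders $i,j\le k$, where $k\le N-1$. Then*

$$
\|Q\|_{L^2}\lesssim\tau^{-4/3}\|U\|_{i+1}\|U\|_{j+1},\qquad \|Q\|_{L^{3/2}}\lesssim\tau^{-1}\|U\|_k\|U\|_{k+1}.
$$

*Proof.* From $X\cdot Y=(\omega\cdot X)(\omega\cdot Y)+(\omega\times X)\cdot(\omega\times Y)$ and $\tau\le\sigma+r$ we get

$$
\tau|X\cdot Y|\le\big(\sigma|X|+|x\cdot X|\big)|Y|+|X|\,|x\times Y| .
$$

For the second kind of product,

$$
G_\alpha^b\cdot G_\alpha^c-v_\alpha^bv_\alpha^c=(G^b_\alpha+\omega v^b_\alpha)\cdot G^c_\alpha-v^b_\alpha\,\omega\cdot(G^c_\alpha+\omega v^c_\alpha).
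$$

By (11) and Lemma 1(c), in both cases there are functions $g,g'$ with

$$
\tau|Q|\lesssim g\,w_j+w_i\,g',\qquad \|g\|_{L^6}\lesssim\|U\|_{i+1},\qquad\|g'\|_{L^6}\lesssim\|U\|_{j+1}.
$$

Apply Hölder's inequality. For the first bound, put $w_i,w_j$ in $L^3$ and use (12). For the second, put them in $L^2$. $\square$

**Proposition 6.** *We have*

$$
\frac d{dt}\|U\|_k^2\lesssim\tau^{-1}\|U\|_m\|U\|_k^2\qquad(m\le k\le N),\tag{13}
$$

$$
\frac d{dt}\|U\|_k^2\lesssim\tau^{-4/3}\|U\|_m\|U\|_k\|U\|_{k+1}\qquad(m\le k\le N-1).\tag{14}
$$

*Proof.* Pair (8) with $U^a=\mathbb PU^a$ and sum over $|a|\le k$. Use (5) for $LU^a$ and the term $c=a$. The result is $O(\|U\|_k\|K\|_k)$ plus a linear combination of the integrals of

$$
\begin{gathered}
(u^b\cdot\nabla U^c)\cdot U^a,\qquad (H_j^b\cdot\nabla H_j^c)\cdot u^a,\qquad (H_j^b\cdot\nabla u^c)\cdot H_j^a,\\
(u^a\cdot G^b_\alpha)\operatorname{div}G_\alpha^c,\qquad(\partial_ju^c\cdot G_\alpha^b)\,G^a_{\alpha j},\qquad(u^a\cdot\partial_jG_\alpha)\,G^a_{\alpha j},
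\end{gathered}
$$

where $b+c=a$ and $c\ne a$. In each term all three factors have order $k$, and by (3) one of them has order $\ell$. Putting that factor in $L^\infty$ and using (9) and (10) gives (13).

For (14), observe that by (7) every component of every parenthesis above is a null product $X\cdot Y$. So each integral is a sum of integrals $\int Qf$, with $Q$ a null product. If the factor of order $\ell$ lies in $Q$, bound this by $\|Q\|_{L^2}\|f\|_{L^2}$. If it is $f$, use $\|Q\|_{L^{3/2}}\|f\|_{L^3}$ and (12). Since $\ell+1\le m$, Lemma 5 gives the right side of (14) in both cases.

It remains to bound $K$. Each $Z^aq$ is a sum of null products of the second kind, with one factor of order $\ell$. Thus $\|q\|_j\lesssim\tau^{-4/3}\|U\|_m\|U\|_{j+1}$ for all $j\le N-1$. Using this with $j=k$ and $j=3$ in Lemma 2 gives $\|K\|_k\lesssim\tau^{-4/3}\|U\|_m\|U\|_{k+1}$. $\square$

## 6. Proof of the theorem

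Note that $\epsilon\le\sqrt{\epsilon M}\le\sqrt c$. Each $\Lambda$ is skew-adjoint up to an additive constant, so one integration by parts gives $I_{N-1}^2\lesssim I_{N-2}I_N\le\epsilon M$. Since $v(0)=\dot d_0+u_0\cdot\nabla d_0$, we have $\|U(0)\|_{\mathcal H^k}\lesssim I_k$ for $k\le N$. Proposition A below therefore gives a unique local solution with

$$
\|U(0)\|_{N-2}\le C_0\epsilon,\qquad\|U(0)\|_{N-1}\le C_0\sqrt{\epsilon M},\qquad\|U(0)\|_N\le C_0M .
$$

Take $c$ so small that $2C_0\epsilon\le c_0$, and suppose that $\|U\|_{N-2}\le2C_0\epsilon$ on $[0,T]$. By (13), on this interval

$$
\|U\|_{N-1}\le C_0\sqrt{\epsilon M}\,\tau^{C_1\epsilon},\qquad\|U\|_N\le C_0M\tau^{C_1\epsilon}.\tag{15}
$$

For small $c$ we have $C_1\epsilon\le1/6$. Then (14) with $k=N-2$ gives, again for small $c$,

$$
\|U\|_{N-2}\le C_0\epsilon\exp\Big(C_2\sqrt{\epsilon M}\int_0^\infty\tau^{-7/6}\,dt\Big)\le\tfrac32C_0\epsilon .
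$$

By continuity, this bound and (15) hold as long as the solution exists. Since $\|U\|_{\mathcal H^N}\lesssim\tau^N\|U\|_N$, Proposition A extends the solution to all $t\ge0$. Next, (14) with $k=N-1$ gives

$$
\|U\|_{N-1}\lesssim\sqrt{\epsilon M}+\epsilon M\lesssim\sqrt{\epsilon M}.
$$

Finally, $\partial_td_\alpha=v_\alpha-u\cdot G_\alpha$ gives $\|\partial d\|_k\lesssim\|U\|_k$. As $u$ is bounded, $E_k^{1/2}\lesssim\|U\|_k$ for $k\le N$. This proves the theorem. $\blacksquare$

**Remark.** Theorem 1.3 of [HHJ] restates the result in terms of the spherical angles $\varphi$ of $d$, when $d\to e_1$ at infinity. That version follows too. Since $\|d-e_1\|_{L^\infty}\lesssim\|\nabla d\|_1\lesssim\epsilon$, the quantities $d$ and $\varphi$ are smooth functions of each other. In the chain rule, at most one factor $Z^bd$ or $Z^b\varphi$ has $|b|\ge m$. So the proof of Lemma 2 shows that $\|\partial\varphi\|_k$ and $\|\partial d\|_k$ are comparable for $m\le k\le N$, and likewise for the data.

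## Appendix. Local theory

This is the standard mollifier construction; compare [MB, Chapter 3].

**Proposition A.** *Take admissible data with $U(0)\in\mathcal H^N$.*

1. *System (1)–(2) has a solution with $U\in L^\infty(0,T;\mathcal H^N)$, where $T>0$ depends only on a bound for $\|U(0)\|_{\mathcal H^N}$. It is unique among solutions with $U\in L^\infty(0,T;W^{3,2})$.*
2. *On any bounded interval where $U\in L^\infty_t\mathcal H^N$, we have $U^a\in C_tL^2$ for $|a|\le N$, and the energy identity obtained from (5) and (8) holds.*
3. *If $\|U(0)\|_{\mathcal H^m}\le1$, then $\|U(0)\|_k\lesssim\|U(0)\|_{\mathcal H^k}$ for $m\le k\le N$.*

*Proof.* The Sobolev embeddings in the product estimates of Section 3 add only spatial derivatives. Those estimates therefore also hold for norms built from $\Lambda$ and at most $j$ time derivatives, for any $j\ge0$. In particular, $\mathcal H^N$ is an algebra on which multiplication by $d_0$ is bounded.

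*Existence and uniqueness.* Let $J$ be convolution with $\eta^{-3}\chi(x/\eta)$, where $\chi\in C_c^\infty$ is radial with integral 1. Treat $U$ and $d$ as independent unknowns, and solve

$$
\partial_tU=\mathbb P\big(JA^j(U)\partial_jJU+K\big),\qquad\partial_td_\alpha=v_\alpha-u\cdot G_\alpha .
$$

This is an ODE for $(U,d-d_0)$ in $\mathcal H^N$, and it preserves $\mathbb PU=U$.

The operator $J$ commutes with $\nabla$ and $\Omega$. The commutator $[x\cdot\nabla,J]$ has the same form as $J$, with $\operatorname{div}(x\chi)$ in place of $\chi$. Hence, uniformly in $\eta$ and for $|a|\le N$,

$$
\big\|[\Lambda^a,JA^j(U)\partial_jJ]\,U\big\|_{L^2}\lesssim\|U\|_{\mathcal H^N}+\|U\|_{\mathcal H^N}^2 .
$$

Since the $A^j$ are symmetric, $y=\|(U,d-d_0)\|_{\mathcal H^N}$ satisfies $y'\lesssim(1+y(0)+y)^3$. So the approximations exist on a common interval $[0,T]$. There they are bounded in $\mathcal H^N$, with time derivatives bounded in $\mathcal H^{N-1}$.

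By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C_tW^{N-1,2}_{\rm loc}$ as $\eta\to0$. The terms inside $\mathbb P$ converge weakly in $L^2$. The limit therefore solves (4) and lies in $L^\infty_t\mathcal H^N$.

For two solutions, symmetry of the $A^j$ shows that $D=\|(U-U',d-d')\|_{L^2}^2$ satisfies $D'\le C'D$, with $C'$ depending on their norms. This gives uniqueness, and Lipschitz dependence on the data in this norm.

*Constraints.* The equation $D_tF_j=F_j\cdot\nabla u$ says that $F_j$ is pushed forward by the volume-preserving flow of $u$. So the $F_j$ remain divergence-free and continue to commute. The equation for $G$ can be written

$$
\partial_tG_\alpha=\nabla\partial_td_\alpha+u\times\operatorname{curl}G_\alpha .
$$

Taking the curl shows that $\operatorname{curl}G_\alpha$ is also pushed forward by the flow, so it stays zero. Hence $G_\alpha=\nabla d_\alpha$ and $v=D_td$. Finally, $z=|d|^2-1$ solves $D_t^2z-\Delta z=2qz$ with zero data. Gronwall's inequality for $\|(z,D_tz,\nabla z)\|_{L^2}^2$ gives $z=0$. This proves part 1.

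*Time derivatives.* Let $n_{j,k}=\sum_{i\le\min(j,k)}\|\partial_t^iU\|_{\mathcal H^{k-i}}$. Applying $\partial_t^j$ to (4) and using the product estimates gives

$$
n_{j+1,k}\lesssim(1+n_{j,m})^2\,n_{j,k}\qquad(m\le k\le N).
$$

On bounded time intervals $n_{N,k}$ is equivalent to $\|U\|_k$, because $S=t\partial_t+x\cdot\nabla$. Induction on $j$ proves part 3, and shows that $U^a\in L^\infty_tL^2$ for $|a|\le N$.

*The energy identity.* By (8), $\partial_tU^a=\mathbb P(A^j(U)\partial_jU^a+R)$ with $R\in L^\infty_tL^2$. Friedrichs' lemma states that for Lipschitz $A$, the operators $[J,A\partial_j]$ are uniformly bounded on $L^2$ and tend strongly to 0. So $JU^a$ solves the same equation up to an error that tends to 0 in $L^1_tL^2$. The energy identity for the difference of two mollifications shows that $JU^a\to U^a$ in $C_tL^2$. Passing to the limit in the energy identity for $JU^a$ proves part 2. $\square$

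## References

[E] D. G. Ebin, Global solutions of the equations of elastodynamics of incompressible neo-Hookean materials, *Proc. Nat. Acad. Sci. USA* 90 (1993), 3802–3805.

[HHJ] X. Hao, J. Huang, N. Jiang, On the hydrodynamics of hyperbolic liquid crystal elastomers, arXiv:2302.03483. Theorem and section numbers refer to the arXiv version.

[K] S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, *Comm. Pure Appl. Math.* 38 (1985), 321–332.

[Ke] P. Kessenich, Global existence with small initial data for three-dimensional incompressible isotropic viscoelastic materials, arXiv:0903.2824.

[KS] S. Klainerman, T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, *Comm. Pure Appl. Math.* 49 (1996), 307–321.

[LSZ] Z. Lei, T. C. Sideris, Y. Zhou, Almost global existence for 2-D incompressible isotropic elastodynamics, *Trans. Amer. Math. Soc.* 367 (2015), 8175–8197.

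[LW] Z. Lei, F. Wang, Uniform bound of the highest energy for the three dimensional incompressible elastodynamics, *Arch. Ration. Mech. Anal.* 216 (2015), 593–622; arXiv:1510.02999.

[MB] A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[S] T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, *Ann. of Math.* 151 (2000), 849–874.

[ST1] T. C. Sideris, B. Thomases, Local energy decay for solutions of multi-dimensional isotropic symmetric hyperbolic systems, *J. Hyperbolic Differ. Equ.* 3 (2006), 673–690.

[ST2] T. C. Sideris, B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics, *Comm. Pure Appl. Math.* 60 (2007), 1707–1730.
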